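\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}

\title[Planar shocks of arbitrary direction and speed]{Planar shocks of arbitrary direction and speed for viscous scalar conservation laws with space-periodic flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
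\DeclareMathOperator{\rank}{rank}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\vskip2mm\noindent$\rhd$ \textit{#1}}

\begin{document}

\begin{abstract}
We study planar shocks of viscous scalar conservation laws whose flux is periodic in space. Dalibard and Kang constructed standing shocks in the coordinate directions, and proved that they are stable on a cylinder for data lying between the end states. We show that in every direction, rational or not, and for every speed, a shock exists if and only if the homogenized flux satisfies the Rankine--Hugoniot and strict Oleinik conditions. We then prove stability under integrable perturbations of any size, with no Lax condition and no ordering between the data and the end states. On cylinders the convergence holds in $L^1\cap L^\infty$. In the whole space it always holds in $L^\infty$, and perturbations of zero mass decay in $L^1$, except possibly when the direction is irrational and the speed is exactly zero. The proofs combine a damped approximation, entropy estimates, and a bound on invariant densities under integrable changes of the drift.
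\end{abstract}
\maketitle

\section{Introduction and Main results}

This article deals with the existence, uniqueness and large time stability of planar shocks for the equation
\begin{equation}\label{main}
\p_t u+\dv_x A(x,u)=\Delta u,\qquad x\in\R^N,\quad N\ge1,
\end{equation}
with a periodic flux $A:\T^N\times\R\to\R^N$. We always assume that $A$ and $\p_uA$ belong to $L^\infty_{loc}(\T^N\times\R)$. Some results also require
\begin{equation}\label{H2}
\p_u^2A\in L^\infty_{loc}(\T^N\times\R).
\end{equation}
No regularity in $x$ is needed. Solutions of \eqref{main} are bounded distributional solutions, continuous in time with values in $L^1_{loc}$. They are called \emph{entire} when they are defined for all $t\in\R$.

Suppose first that $A$ does not depend on $x$. For $N=1$, Freist\"uhler and Serre \cite{FS}, after Osher and Ralston \cite{OR}, proved that viscous shocks are stable under all $L^1$ perturbations. For $N\ge2$, small perturbations in the whole space were treated by Goodman \cite{Go} and by Hoff and Zumbrun \cite{HZ}. Large perturbations were studied on cylinders by Kenig and Merle \cite{KM} and by Kang and Oh \cite{KO}, and in two dimensions by Shi and Wang \cite{SW}.

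For periodic fluxes, Dalibard \cite{D10,D11} proved the existence and stability of standing shocks when $N=1$; moving shocks are left aside there. The closest work to ours is that of Dalibard and Kang \cite{DK}. They construct standing shocks in the directions $e_1,\dots,e_N$. For $A\in W^{3,\infty}_{loc}$, they prove stability in $L^1(\R\times\T^{N-1})$ for data lying between the two end states, under additional conditions of Lax type if the perturbation has non-zero mass. They leave open the case of other directions and that of general data. Recently, Cai, Liu and Mei \cite{CLM} proved the stability of moving fronts under small perturbations, for a shear flow in a strip.

The end states of the shocks are periodic stationary solutions. We write $\mean{\cdot}$ for the average over $\T^N$. The next result is essentially contained in \cite{D06}; a short proof is included in Section \ref{sec:ex}.

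\begin{proposition}[Periodic stationary solutions]\label{prop:per}
Let $v_+,v_-$ be periodic stationary solutions of \eqref{main}, with averages $p_+<p_-$. For each $p\in[p_+,p_-]$ there is exactly one periodic stationary solution $v_p$ with $\mean{v_p}=p$, and $v_p(x)$ is strictly increasing in $p$.
\end{proposition}

We fix such $v_\pm$ and define the homogenized flux $\bar A(p):=\mean{A(\cdot,v_p)}$. We also fix $\nu\in\mathbb S^{N-1}$ and $c\in\R$, and set $\xi:=x\cdot\nu-ct$. The convention $p_+<p_-$ is no restriction, since $(\nu,c)$ may be replaced by $(-\nu,-c)$.

\begin{definition}\label{def}
A \emph{planar shock} with direction $\nu$ and speed $c$ is an entire solution $u$ of \eqref{main} such that $u(t,x)-v_\pm(x)\to0$ uniformly as $\xi\to\pm\infty$. A \emph{profile} is a function $U:\R\times\T^N\to\R$, non-increasing and right-continuous in its first variable, such that
$$U_\sigma(t,x):=U(x\cdot\nu-ct+\sigma,x)$$
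is a planar shock for every $\sigma\in\R$.
\end{definition}

This is the form of the pulsating fronts of reaction-diffusion theory, see Xin \cite{Xin} and Berestycki and Hamel \cite{BH}. The shocks $U_\sigma$ satisfy
\begin{equation}\label{cov}
U_\sigma(t+\tau,x+k)=U_{\sigma+k\cdot\nu-c\tau}(t,x),\qquad(\tau,k)\in\R\times\Z^N.
\end{equation}
In particular they are invariant under the group $\cG:=\{(\tau,k)\in\R\times\Z^N:k\cdot\nu=c\tau\}$. We call $\nu$ \emph{rational} if $\Lambda_\nu:=\Z^N\cap\nu^\perp$ has rank $N-1$, and \emph{irrational} otherwise. We call $(\nu,c)$ \emph{exceptional} if $\nu$ is irrational and $c=0$. In all other cases, $\cG$ is cocompact in the hyperplane $\{\xi=0\}$ of $\R^{1+N}$.

\begin{theo}[Existence of shocks]\label{thm:ex}
For any $\nu\in\mathbb S^{N-1}$ and $c\in\R$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a planar shock with direction $\nu$ and speed $c$.
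\item There is a profile with direction $\nu$ and speed $c$.
\item The Rankine--Hugoniot and Oleinik conditions hold:
\begin{subequations}\label{RHO}
\begin{align}
&\bar A(p_-)\cdot\nu-cp_-=\bar A(p_+)\cdot\nu-cp_+=:\alpha,\label{RH}\\
&\bar A(p)\cdot\nu-cp<\alpha\quad\text{for all }p\in(p_+,p_-).\label{Ol}
\end{align}
\end{subequations}
\end{enumerate}
\end{theo}

\begin{theo}[Structure of shocks]\label{thm:str}
Assume \eqref{RHO}. There is a profile $U$, strictly decreasing in its first variable, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $(\nu,c)$ is not exceptional, then $U$ is continuous, and every $\cG$-invariant planar shock is one of the $U_\sigma$.
\item If $c\ne0$ or $\nu$ is irrational, every profile is of the form $U(\cdot+a,\cdot)$.
\item If \eqref{H2} holds, then $U$ is continuous in the exceptional case as well.
\end{enumerate}
\end{theo}

To state the stability result, let $\Lambda$ be any subgroup of $\Lambda_\nu$, and set
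$$\Omega:=\R^N/\Lambda,\qquad d:=N-1-\rank\Lambda .$$
Thus $d$ is the number of unbounded directions along the front. The whole space corresponds to $\Lambda=\{0\}$, and the cylinder of \cite{DK} has $d=0$.

\begin{theo}[Stability of shocks]\label{thm:stab}
Assume \eqref{H2} and \eqref{RHO}, and let $U$ be as in Theorem \ref{thm:str}. Let $u$ be a bounded solution of \eqref{main} on $[0,\infty)\times\Omega$ such that $u(0)-U_0(0)\in L^1(\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item If $d=0$, there is a unique $\sigma$ such that $\int_\Omega(u(0)-U_\sigma(0))=0$, and
$$\lim_{t\to\infty}\|u(t)-U_\sigma(t)\|_{L^1\cap L^\infty(\Omega)}=0.$$
\item If $d\ge1$, then $\lim_{t\to\infty}\|u(t)-U_0(t)\|_{L^\infty(\Omega)}=0$.
\item If $d\ge1$ and $(\nu,c)$ is not exceptional, then
$$\lim_{t\to\infty}\|u(t)-U_0(t)\|_{L^1(\Omega)}=\Big|\int_\Omega(u(0)-U_0(0))\Big|.$$
\end{enumerate}
\end{theo}

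\begin{remark}
$\bullet$ The shocks of \cite{DK} are the $\cG$-invariant ones for $\nu=e_1$, $c=0$. Statement (i) therefore removes the Lax conditions and the ordering assumption from the stability theorem of \cite{DK}. On the way we prove that periodic solutions are stable in $L^1(\R^k\times\T^{N-k})$, $k\geq1$ (Corollary \ref{cor:per}). This was asked in \cite{DK}; the case $k=N$ is in \cite{D11}, for smoother fluxes.

$\bullet$ We impose no growth condition on $A$, and assume instead that $u$ is bounded. This is automatic if $u(0)$ lies between any two periodic stationary solutions. If $\p_uA$ is bounded, every $L^1$ perturbation is uniformly bounded for $t\ge1$, so the theorem covers all data in $U_0(0)+L^1(\Omega)$.

$\bullet$ If $A$ does not depend on $x$, a rotation makes $\nu$ rational. Then (iii) gives the $L^1(\R^N)$ stability of every planar viscous shock, characteristic or not, under all bounded integrable perturbations of zero mass. We are not aware of an earlier proof even in this case.

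$\bullet$ The limit in (iii) is the smallest one allowed by conservation of mass. We do not know whether (iii) holds in the exceptional case. Without \eqref{H2}, statement (ii) is false (Remark \ref{rem:gap}).
\end{remark}

As an example, take $A(x,u)=\Phi(x)f(u)$ with $\Phi$ bounded and divergence-free, as in \cite{DK}. Then $v_p=p$ and $\bar A=\mean\Phi f$. If $f\in\mathcal C^2$ is strictly convex, the three theorems apply to every pair $p_+<p_-$ and every $\nu$ with $\mean\Phi\cdot\nu>0$, the speed being given by \eqref{RH}.

We denote by $w^\pm$ the positive and negative parts of $w$. Two functions are \emph{ordered} if one lies below the other everywhere. For $x\in\Omega$, $|x|$ is the distance to the origin.

Section \ref{sec:ex} constructs the profile. Section \ref{sec:prop} completes the proof of Theorem \ref{thm:ex} and proves Theorem \ref{thm:str}. Theorem \ref{thm:stab} is proved in Section \ref{sec:stab}. Two linear lemmas, used in Sections \ref{sec:prop} and \ref{sec:stab}, are proved in the Appendix.

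\section{Proof of Theorem \ref{thm:ex}: construction of a profile}\label{sec:ex}

Each of our statements concerns a uniformly bounded set of solutions. We may thus multiply $A$ by a smooth cut-off in $u$, equal to $1$ on an interval containing their values. \emph{From now on $A$ and $\p_uA$ are bounded, and so is $\p^2_uA$ when \eqref{H2} is assumed.} The Cauchy problem with bounded data is then well posed, by Duhamel's formula.

For a bounded vector field $b(t,x)$, let
$$\cL_bw:=\p_tw+\dv(bw)-\Delta w.$$
We use the following classical facts, on $\R^N$ and on its quotients (see \cite{Ar,LSU}). The constants depend on $b$ only through $\|b\|_\infty$.
\begin{enumerate}[label=(L\arabic*)]
\item Let $0\le\lambda\le1$ and let $f,F$ be locally bounded. Locally integrable solutions of $(\cL_b+\lambda)w=f-\dv F$ satisfy interior H\"older estimates, and $\na w\in L^2_{loc}$. In an open set where $F=0$ and $f\le0$, Kato's inequality $(\cL_b+\lambda)w^+\le0$ holds.
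\item Non-negative solutions of $\cL_bw=0$ satisfy the parabolic Harnack inequality. A continuous non-negative supersolution that vanishes at a point vanishes at all earlier times.
\item Bounded or integrable solutions of $\cL_bw=0$ are given by $w(t,x)=\int\Gamma(t,x;t',y)w(t',y)\,dy$. Here $\int\Gamma\,dx=1$, and $\Gamma$ has two-sided Gaussian bounds for bounded $t-t'$. Hence sign and mass are preserved, $\|w(t)\|_1$ is non-increasing, and $\|w(t+1)\|_\infty\le C\|w(t)\|_1$.
\item If $|g|\le1$, then $\phi(t,x)=\int\Gamma(T,y;t,x)g(y)\,dy$ solves $\p_t\phi+b\cdot\na\phi+\Delta\phi=0$ for $t<T$. It belongs to $W^{2,1}_{r,loc}$ for all $r<\infty$, and $|\na\phi|\le C(1+(T-t)^{-1/2})$.
\end{enumerate}

By (L1), uniformly bounded families of entire solutions of \eqref{main} are equicontinuous. The difference $w=u-u'$ of two solutions satisfies $\cL_bw=0$, where $b$ is bounded and $bw=A(x,u)-A(x,u')$. Therefore
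$$\cM[u,u']:=-\cL_bw^+=\Delta w^+-\dv\big(A(x,\max(u,u'))-A(x,u')\big)-\p_tw^+$$
is a non-negative measure. It is symmetric in $u,u'$. As a distribution, it is continuous with respect to locally uniform convergence of $u$ and $u'$.

\begin{lemma}\label{lem:order}
Let $w$ be a bounded solution of $\cL_bw=0$ on $\R^{1+N}$ such that $\cL_bw^+=0$. Then $w>0$, $w<0$ or $w\equiv0$. In particular, entire solutions with $\cM[u,u']=0$ are ordered, and ordered entire solutions that meet at a point coincide.
\end{lemma}
\begin{proof}
Both $w^+$ and $w^-$ are non-negative solutions. If one of them vanishes at a point, it vanishes in the past by (L2), and then in the future by (L3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:per}]
Let $p\in\R$. To $z\in\mathcal C(\T^N)$ associate the solution of $\Delta v=\dv A(x,z)$, $\mean v=p$. Since $A$ is bounded, $v-p$ stays in a fixed bounded subset of $W^{1,r}(\T^N)$, $r>N$. Schauder's theorem gives a stationary solution $v_p$, and
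\begin{equation}\label{vp}
\|v_p-p\|_\infty\le C\qquad\text{for all }p\in\R.
\end{equation}
For two periodic stationary solutions, $\cM$ has zero average and thus vanishes. Lemma \ref{lem:order} yields uniqueness and strict monotonicity. For $p\in[p_+,p_-]$ we get $v_+\le v_p\le v_-$, so $v_p$ is not affected by the cut-off.
\end{proof}

For any bounded Borel function $E$ on $\R\times\T^N$, write $E_\sigma(t,x)=E(\xi+\sigma,x)$. Conversely, a family satisfying \eqref{cov} comes from the function $U(s,y)=U_{s-y\cdot\nu}(0,y)$. Let $\psi\in\mathcal C_0^\infty(\R)$, and let $\chi\in\mathcal C^\infty_0(\R^{1+N})$ satisfy $\sum_k\int\chi(t,x+k)\,dt=1$. For scalar $E$ and vector-valued $F$,
\begin{equation}\label{avg}
\int_\R\big(\Delta E_\sigma-\dv F_\sigma-\p_tE_\sigma\big)\big(\psi(\xi+\sigma)\chi\big)\,d\sigma
=\int_\R\big(\psi'\mean{F\cdot\nu-cE}+\psi''\mean E\big)\,ds.
\end{equation}
To see this, put the derivatives on the test function and change $\sigma$ into $s=\xi+\sigma$. A periodic function of $x$ integrates to its average against $\chi$, and to zero against any derivative of $\chi$.

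In the rest of this section we assume \eqref{RHO} and prove (b). Two ideas come from \cite{DK}: a sign for the approximate flux, and a normalization by translation. The truncated cylinders of \cite{DK} are replaced by a damping term, which is compatible with every $\nu$ and $c$.

\subsection{Construction of approximate solutions}
Let $V^0(s,y)=v_-(y)$ for $s<0$ and $V^0(s,y)=v_+(y)$ for $s\ge0$. For $\eps\in(0,1)$ and $\sigma\in\R$, consider
\begin{equation}\label{damp}
\p_tu+\dv A(x,u)-\Delta u=\eps(V^0_\sigma-u).
\end{equation}
Here $v_-$ is a supersolution and $v_+$ is a subsolution. Hence the solution equal to $v_-$ at time $-n$ decreases, as $n\to\infty$, to an entire solution $U^\eps_\sigma$. By comparison, $U_\sigma^\eps$ is the largest entire solution of \eqref{damp} between $v_+$ and $v_-$, and it is non-increasing in $\sigma$. Since $V^0_\sigma$ satisfies \eqref{cov}, so does this largest solution. We obtain a function $U^\eps(s,y)$, non-increasing in $s$. The functions $U^\eps_\sigma$ are equicontinuous, uniformly in $\eps$ and $\sigma$.

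\subsection{Properties of approximate solutions}
For a bounded function $V$ on $\R\times\T^N$, define a distribution on $\R$ by
$$\cF[V]:=\mean{A(\cdot,V)\cdot\nu-cV}-\p_s\mean V-\alpha .$$

\begin{lemma}\label{lem:app}
\begin{enumerate}
\item $U^\eps(s,\cdot)\to v_\pm$ uniformly as $s\to\pm\infty$.
\item $\cF[U^\eps]\ge0$, and $s\mapsto\mean{U^\eps(s,\cdot)}$ is continuous.
\item If $c=0$ and $\nu$ is rational, then $\|U^\eps_\sigma-U^\eps_{\sigma'}\|_{L^1(\R^N/\Lambda_\nu)}\le C|\sigma-\sigma'|$, with $C$ independent of $\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\sigma\to\pm\infty$, $U^\eps_\sigma$ converges locally uniformly to some $z_\pm$. By \eqref{cov}, $z_\pm$ is stationary and periodic. It solves \eqref{damp} with $v_\pm$ in place of $V^0_\sigma$. Averaging gives $\mean{z_\pm-v_\pm}=0$. As $v_+\le z_\pm\le v_-$, we get $z_\pm=v_\pm$.

(2) By \eqref{avg}, $\p_s\cF[U^\eps]=\eps\mean{V^0-U^\eps}$. So $\cF[U^\eps]$ is a Lipschitz function, non-decreasing for $s<0$ and non-increasing for $s>0$. By (1) and \eqref{RH}, its translates tend weakly to zero at $\pm\infty$. It is therefore non-negative. Moreover $\p_s\mean{U^\eps}$ is locally bounded, so the monotone function $\mean{U^\eps}$ is continuous.

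(3) For $\sigma<\sigma'$, the function $w=U^\eps_\sigma-U^\eps_{\sigma'}\ge0$ is stationary and tends to zero at both ends of the cylinder $\R^N/\Lambda_\nu$. It solves $(\cL_b+\eps)w=\eps(V^0_\sigma-V^0_{\sigma'})$. Testing with cut-offs $\psi(\xi/R)$ and letting $R\to\infty$ gives $\int w=\int(V^0_\sigma-V^0_{\sigma'})\le C(\sigma'-\sigma)$.
\end{proof}

\subsection{Passing to the limit as $\eps\to0$}$ $

\step{First step: Normalization and compactness.}
Let $\bar p=(p_++p_-)/2$. Translate $U^\eps$ in $s$ so that $\mean{U^\eps(0,\cdot)}=\bar p$; Lemma \ref{lem:app} remains true. Along a sequence $\eps\to0$, $U^\eps_\sigma$ converges locally uniformly for each rational $\sigma$. Taking limits from the right in $\sigma$, we obtain a non-increasing, right-continuous family $(U_\sigma)_{\sigma\in\R}$ of entire solutions of \eqref{main}, lying between $v_+$ and $v_-$.

Call $\sigma$ a \emph{jump} if $\lim_{a\uparrow\sigma}U_a\ne U_\sigma$. The jumps are countable, as one sees by integrating against a positive integrable weight. By monotonicity, $U^\eps_\sigma\to U_\sigma$ whenever $\sigma$ is not a jump. Hence \eqref{cov} holds, first outside a countable set of $\sigma$, then everywhere by right-continuity. The corresponding function $U$ is the a.e.\ limit of $U^\eps$. Consequently $\cF[U]\ge0$, and $\mean{U(s,\cdot)}\le\bar p\le\mean{U(-s,\cdot)}$ for $s>0$.

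\step{Second step: Identification of the end states.}
By \eqref{cov}, the limits of $U_\sigma$ as $\sigma\to\pm\infty$ are periodic stationary solutions. So $U(s,\cdot)\to v_{\bar p_\pm}$ uniformly, with $p_+\le\bar p_+\le\bar p\le\bar p_-\le p_-$. Testing $\cF[U]\ge0$ with a bump function translated to $\pm\infty$, we find $\bar A(\bar p_\pm)\cdot\nu-c\bar p_\pm\ge\alpha$. By \eqref{Ol}, $\bar p_\pm=p_\pm$. Thus $U$ is a profile, and (c) implies (b).

\section{Properties of planar shocks with periodic end states}\label{sec:prop}

\subsection{Necessity of the Rankine--Hugoniot and Oleinik conditions}
Since (b) obviously implies (a), Theorem \ref{thm:ex} will follow once we show that (a) implies (c).

Let $x'$ be the projection of $x$ on $\nu^\perp$. Take non-negative $\psi\in\mathcal C^\infty_0(\R)$ and $\vartheta\in\mathcal C^\infty_0(\R\times\nu^\perp)$, with $\psi=1$ near $0$, $\vartheta(0)>0$ and $\int\vartheta=1$. Set
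$$\zeta_R(t,x):=R^{-2N}\psi(\xi/R)\,\vartheta(t/R^2,x'/R^2).$$

\begin{lemma}\label{lem:test}
\begin{enumerate}
\item Let $E,F$ be bounded on $\R^{1+N}$. Assume that $E-E_\pm$ and $F-F_\pm$ tend to zero uniformly as $\xi\to\pm\infty$, where $E_\pm,F_\pm$ are periodic functions of $x$. Then
$$\lim_{R\to\infty}(\Delta E-\dv F-\p_tE)(\zeta_R)=\mean{(F_--F_+)\cdot\nu-c(E_--E_+)}.$$
\item If $\cM\ge0$ is a measure and $\cM(\zeta_R)\to0$, there are balls $B_n$ of radius $n$, centered on $\{\xi=0\}$, such that $\cM(B_n)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The terms containing two derivatives of $\zeta_R$, or a derivative of $\vartheta$, are $O(1/R)$. What remains is the integral of $F\cdot\nu-cE$ against the weight $R^{-2N-1}\psi'(\xi/R)\vartheta(t/R^2,x'/R^2)$. This weight is bounded in $L^1$ and supported in $\{|\xi|\ge R/C\}$. It has integral $\mp1$ on $\{\pm\xi>0\}$, and its gradient in $x$ is $O(1/R)$ in $L^1$. So $E,F$ may be replaced by $E_\pm,F_\pm$, and these by their averages.

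(2) For fixed $n$ and large $R$, we have $\zeta_R\ge R^{-2N}/C$ on at least $R^{2N}/C_n$ disjoint balls of this type.
\end{proof}

Let $u$ be a planar shock. Lemma \ref{lem:test} with $E=u$, $F=A(x,u)$ gives \eqref{RH}. For $p\in(p_+,p_-)$, it also gives
$$0\le\lim_{R\to\infty}\cM[u,v_p](\zeta_R)=\alpha-(\bar A(p)\cdot\nu-cp).$$
Suppose that this limit is zero. Choose $(t_n,k_n)\in\R\times\Z^N$ at bounded distance from the center of $B_n$. A subsequence of $u(t_n+\cdot,k_n+\cdot)$ converges locally uniformly to some $z$, which is a planar shock because $k_n\cdot\nu-ct_n$ is bounded. We have $\cM[z,v_p]=0$, so $z$ and $v_p$ are ordered. This is impossible, since $v_+<v_p<v_-$. Hence \eqref{Ol} holds, and Theorem \ref{thm:ex} is proved.

\subsection{Monotonicity and uniqueness}
We now prove Theorem \ref{thm:str}, starting from the profile $U$ of Section \ref{sec:ex}. By equicontinuity, $U$ is continuous as soon as there is no jump. Let $D:=\{k\cdot\nu-c\tau:(\tau,k)\in\R\times\Z^N\}$.

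Assume first that $c\ne0$ or that $\nu$ is irrational, so that $D$ is dense. If $U_a$ and $U_{a'}$ meet for some $a<a'$, then $U_\sigma$ is independent of $\sigma\in[a,a']$ by Lemma \ref{lem:order}. By \eqref{cov} it is then independent of $\sigma\in\R$, which is absurd. So $U$ is strictly decreasing. If $c\ne0$ there is no jump, since $U_\sigma(t,x)=U_0(t-\sigma/c,x)$.

Assume next that $c=0$ and $\nu$ is rational, so that $D=\gamma\Z$ with $\gamma>0$. By Lemma \ref{lem:app} (3) and Fatou's lemma, $\mu(\sigma):=\int_{\R^N/\Lambda_\nu}(U_0-U_\sigma)$ is Lipschitz. It is non-decreasing, and $\mu(\sigma)=\mu(\sigma')$ only if $U_\sigma=U_{\sigma'}$. By \eqref{cov}, $\mu(\sigma+\gamma)=\mu(\sigma)+\mu(\gamma)$, whence $\mu(\gamma)>0$. We use $\gamma\mu(\sigma)/\mu(\gamma)$ as a new parameter. This preserves \eqref{cov}, and gives a strictly decreasing profile without jumps, still denoted by $U$.

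In both cases we have the following principle.
\begin{equation}\label{leaf}
\parbox{.85\textwidth}{If $U$ is continuous, a planar shock $z$ which is ordered with every $U_\sigma$ is equal to one of them.}
\end{equation}
Indeed, the sets $\{\sigma:U_\sigma\ge z\}$ and $\{\sigma:U_\sigma\le z\}$ are closed and cover $\R$. Neither is empty, since $z\ge v_-$ and $z\le v_+$ are both impossible. So they intersect.

\begin{proof}[Proof of Theorem \ref{thm:str} (i) and (ii)]
(i) Let $z$ be a $\cG$-invariant planar shock. By Lemma \ref{lem:test}, $\cM[z,U_\sigma](B_n)\to0$ for some balls $B_n$ of radius $n$. This measure is $\cG$-invariant, so by cocompactness we may take the centers in a bounded set. Hence $\cM[z,U_\sigma]=0$, and we conclude by Lemma \ref{lem:order} and \eqref{leaf}.

(ii) Let $V$ be a profile and $a\in\R$. Apply \eqref{avg} to $E=(V-U(\cdot+a,\cdot))^+$ and to the associated flux, with $\chi\ge0$ and the test function $\psi(s/R)$. The right-hand side tends to zero as $R\to\infty$. Using countably many $\chi$, we get $\cM[V_\sigma,U_{\sigma+a}]=0$ for a.e.\ $\sigma$. By right-continuity, $V_\sigma$ and $U_{\sigma'}$ are ordered for all $\sigma,\sigma'$.

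Let $\theta(\sigma):=\sup\{\sigma':U_{\sigma'}\ge V_\sigma\}$. This is finite, as in the proof of \eqref{leaf}. The function $\theta$ is non-decreasing and commutes with the translations by elements of the dense group $D$. Thus $\theta(\sigma)=\sigma+a_0$ for some $a_0$, and $U_{\sigma+a_0+\delta}\le V_\sigma\le U_{\sigma+a_0-\delta}$ for all $\sigma$ and all $\delta>0$. Right-continuity gives $V_\sigma=U_{\sigma+a_0}$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $a<a'$ and $t\in\R$. Then $U_a(t)-U_{a'}(t)\in L^1(\Omega)$ if and only if $d=0$. If $G\subset\cG$ is a lattice of the hyperplane $\{\xi=0\}$, then $U_a-U_{a'}\in L^1(\R^{1+N}/G)$.
\end{lemma}
\begin{proof}
If $k\cdot\nu\ge a'-a$, then $0<U_a-U_{a'}\le U_a-U_a(\cdot,\cdot+k)$. When the level sets of $\xi$ are compact, the integral of the last function over $\{|\xi|<R\}$ telescopes, and is bounded independently of $R$. This proves both integrability statements.

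If $d\ge1$, the group $\Z^N/\Lambda$ has rank at least two. So infinitely many of its elements satisfy $|k\cdot\nu|<\delta:=(a'-a)/3$. For these, $(U_a-U_{a'})(t,x+k)\ge(U_{a+\delta}-U_{a'-\delta})(t,x)>0$, and the integral over $\Omega$ is infinite.
\end{proof}

\subsection{Continuity in the exceptional case}
The next proof is modelled on Schwartz's approach to Denjoy's theorem \cite{Sc}: a gap whose images are summable can be enlarged, because distortion is bounded.

\begin{proof}[Proof of Theorem \ref{thm:str} (iii)]
Let $c=0$ and let $\nu$ be irrational. Suppose that there is a jump, say at $\sigma=0$. Set $V:=\lim_{a\uparrow0}U_a$ and $W:=V-U_0$; then $W>0$ by Lemma \ref{lem:order}. By \eqref{cov}, $W(\cdot+k)$ is the size of the jump at $k\cdot\nu$. Hence $\sum_{k\in\Z^N/\Lambda_\nu}W(x+k)\le v_-(x)-v_+(x)$. In the notation of the Appendix, with $G=\Z\times\Lambda_\nu$, this gives $W\in L^1(X)$. Moreover $\cL_bW=0$ with $b=\int_0^1\p_uA(x,U_0+\theta W)\,d\theta$, so $[W]<\infty$ by \eqref{harnack}.

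Let $\mathcal K:=\{\rho\in L^1(X):0\le\rho\le W\}$. For $\rho\in\mathcal K$, set $b_\rho:=\int_0^1\p_uA(x,V+\theta\rho)\,d\theta$. By \eqref{H2}, $|b_\rho-b|\le CW$. Lemma \ref{lem:dist} provides a solution of $\cL_{b_\rho}m=0$ on $X$ with $W/C_1\le m\le C_1W$, where $C_1$ is independent of $\rho$. Let $m_\rho$ be the multiple of $m$ whose integral is $C_1^{-2}\int_XW$. Then $m_\rho\in\mathcal K$, and by \eqref{sign} it is the only solution in $\mathcal K$ with this integral.

The functions $m_\rho$ are equicontinuous and dominated by $W$, so they form a relatively compact subset of $L^1(X)$. Together with uniqueness, this shows that $\rho\mapsto m_\rho$ is continuous. By Schauder's theorem there is a fixed point $\rho>0$. Then $V+\rho$ is an entire solution of \eqref{main}.

Let $a<0$. Since $(V+\rho-U_a)^+\le\rho$ is integrable, $V+\rho$ and $U_a$ are ordered, by \eqref{sign}. If $V+\rho\ge U_a$, then $U_a-U_{a/2}\le\rho$, which contradicts Lemma \ref{lem:int}. So $V+\rho\le U_a$. Letting $a\uparrow0$ gives $\rho\le0$, a contradiction.
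\end{proof}

\begin{remark}\label{rem:gap}
Assumption \eqref{H2} cannot be dropped. The following example is in the spirit of Pixton's group actions on the interval \cite{Pi}. Let $N=2$, let $\nu$ be irrational, and set
$$W(x):=\frac{e^{-|x|}}{\sum_{k\in\Z^2}e^{-|x+k|}},\qquad U_\sigma(x):=\sum_{k\cdot\nu>\sigma}W(x+k).$$
For fixed $x$, the intervals $\big(U_{k\cdot\nu}(x),U_{k\cdot\nu}(x)+W(x+k)\big)$, $k\in\Z^2$, are disjoint and fill $[0,1]$ up to a null set. Let $a(x,\cdot)=\na\log W(x+k)$ on the interval of index $k$, and $a=0$ elsewhere. Then $a$ is bounded and periodic in $x$. For $A(x,u):=\int_0^ua(x,r)\,dr$, we have $A(x,0)=A(x,1)=0$ and $A(x,U_\sigma)=\na U_\sigma$. So the $U_\sigma$ form a discontinuous profile, with $c=0$, $v_-=1$ and $v_+=0$. Since $U_0+W/2$ is also a stationary solution, Theorem \ref{thm:stab} (ii) fails for this flux.
\end{remark}

\section{Stability of planar shocks}\label{sec:stab}

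Throughout this section we assume \eqref{H2}. We first prove a decay result which applies both to shocks and to their end states. We then treat solutions lying between two shocks, and finally general solutions.

\subsection{Decay of perturbations of zero mass}
In this subsection $\Lambda$ is any subgroup of $\Z^N$, and $\Omega=\R^N/\Lambda$.

\begin{proposition}\label{prop:key}
Let $G$ be a discrete subgroup of $\R\times\Z^N$ which contains $\{0\}\times\Lambda$ and an element with non-zero time component, and let $X=\R^{1+N}/G$. Assume that there is a unit vector $\omega\perp\Lambda$ such that $(0,\omega)\in\operatorname{span}G$. Let $\underline u<u_*<\overline u$ be $G$-invariant entire solutions of \eqref{main} with $\overline u-\underline u\in L^1(X)$.

Let $u$ be a solution on $[t_0,\infty)\times\Omega$ with $\underline u\le u\le\overline u$, and let $w:=u-u_*$. If $w(t_0)\in L^1(\Omega)$, then $\|w(t)\|_1\to|\int_\Omega w(t_0)|$ as $t\to\infty$.
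\end{proposition}

The passage from small to large data follows the idea of \cite{FS}. The second step below uses relative entropy as in \cite{MMP}, together with a moment bound as in Nash's work \cite{Na}. The third step is a continuous version of the entropy argument of Benjamini, Duminil-Copin, Kozma and Yadin \cite{BDKY}.

\begin{proof}
Constants $C$ do not depend on $u$. Constants $C_0$ may depend on $u$, but not on the variables $t,r,T,L$.

Let $b:=\p_uA(x,u_*)$ and $m_*:=\overline u-\underline u$. By \eqref{H2},
$$\cL_{b+\beta}w=0\quad\text{with}\quad|\beta|\le C|w|\le Cm_*.$$
Likewise $\cL_{b_*}m_*=0$ on $X$, with $|b_*-b|\le Cm_*$. By \eqref{harnack}, $[m_*]<\infty$. Lemma \ref{lem:dist} gives a function $m$ on $X$ such that
$$\cL_bm=0,\qquad m_*/C\le m\le Cm_*.$$

\step{First step: Reduction to a quadratic inequality.}
The limit $\ell:=\lim\|w(t)\|_1$ exists. By contraction, it is a $1$-Lipschitz function of $w(t_0)\in L^1$. We shall find $\ell_0>0$, independent of $u$, such that
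\begin{equation}\label{gap}
w(t_0)\text{ compactly supported},\quad\int_\Omega w(t_0)=0,\quad0<\ell<\ell_0\quad\Longrightarrow\quad\ell\le C\ell^2.
\end{equation}
This is enough. Indeed, for compactly supported data of zero mass, $\ell$ then avoids a fixed interval $(0,\ell_1)$. Along the admissible data $\theta w(t_0)$, $0\le\theta\le1$, $\ell$ varies continuously and starts from zero. So $\ell=0$. For general data of mass $q$ and any $\eta>0$, there is a compactly supported function $0\le\vartheta\le1$ with $\int\vartheta w(t_0)=0$ and $\|(1-\vartheta)w(t_0)\|_1\le|q|+\eta$. Hence $\ell\le|q|$, and conservation of mass gives equality.

We now assume the hypotheses of \eqref{gap}. Translating $u$ by an element of $G$, we may suppose that $t_0<-1$ and that
$$\eps:=\|w(-1)\|_1\in[\ell,2\ell].$$
Let $Q_k$, $k\in\Z^N/\Lambda$, be the unit cells of $\Omega$. The kernel of $\cL_{b+\beta}$ over a unit time is at least $1/C$ on $Q_k\times Q_k$. Letting $w^+(T)$ and $w^-(T)$ evolve separately, we get
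$$\|w(T)\|_1-\|w(T+1)\|_1\ge\frac2C\sum_k\min\Big(\int_{Q_k}w^+(T),\int_{Q_k}w^-(T)\Big).$$
The left-hand side tends to zero, and therefore
\begin{equation}\label{cells}
\ell=\lim_{T\to\infty}\sum_k\Big|\int_{Q_k}w(T)\Big|.
\end{equation}

\step{Second step: Decay of the nonlinear term.}
Let $\rho$ solve $\cL_{b+\beta}\rho=0$, $\rho(-1)=|w(-1)|$. By (L3), $\rho$ has Gaussian tails, locally uniformly in time, and for $t\ge0$,
$$|w|\le\rho,\qquad0<\rho\le C\eps,\qquad\int_\Omega\rho=\eps,\qquad\int_\Omega|x|\rho\le C_0(1+t).$$
We claim that if $\ell_0$ is small enough, then
\begin{equation}\label{cube}
\int_0^L\!\!\int_\Omega\rho^3\le C\eps^3\log(2+L)+C_0.
\end{equation}

Set $h:=\rho/m$ and $I(t):=\int_\Omega\rho|\na\log h|^2$. We first show that
\begin{equation}\label{GN}
\int_\Omega\rho^3\le C\eps^2I.
\end{equation}
We have $\Omega=\R\omega\times(\omega^\perp/\Lambda)$. Cover $\Omega$, with bounded multiplicity, by tubes $\R\omega\times B$, where $B$ is a unit ball of $\omega^\perp$. Since $(0,\omega)\in\operatorname{span}G$, the image in $X$ of a tube at a fixed time has bounded diameter. By \eqref{harnack}, $m$ is comparable to a constant $m_0$ on the tube. For $g=(m_0h)^{1/2}$, the functions $g^2$ and $|\na g|^2$ are then comparable to $\rho$ and $\rho|\na\log h|^2$. Let $\bar g$ be the average of $g$ over the cross-section. Poincar\'e's inequality in $B$ and the one-dimensional bound $\|\bar g\|^2_\infty\le\|\bar g\|_2\|\bar g'\|_2$ give, on the tube,
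$$\int g^6\le C\|g\|^4_\infty\int|g-\bar g|^2+C\int\bar g^6\le C\big(\|g\|_\infty^4+\|g\|_2^4\big)\int|\na g|^2\le C\eps^2\int|\na g|^2 .$$
Summing over the tubes proves \eqref{GN}.

Next, from $\cL_bm=0$ and $\cL_b\rho=-\dv(\beta\rho)$, the chain rule gives
$$\cL_b(\rho\log h)=-\rho|\na\log h|^2+\rho\beta\cdot\na\log h-\dv\big((1+\log h)\rho\beta\big).$$
By \eqref{harnack}, $|\log m|$ grows at most linearly, so $\rho\log h$ has Gaussian tails and we may integrate over $\Omega$. Using $|\beta|\le C\rho$ and \eqref{GN}, we obtain for small $\ell_0$
$$\frac d{dt}\int_\Omega\rho\log h\le-\frac I2+C\int_\Omega\rho^3\le-\frac I4 .$$
On the other hand, let $\gamma=\exp(-|x|/(1+t))$, so that $\int_\Omega\gamma\le C(1+t)^N$. Jensen's inequality gives $\int\rho\log(\rho/\gamma)\ge\eps\log(\eps/\int\gamma)$. Since $m$ is bounded, the moment bound yields
$$\int_\Omega\rho\log h\ge-N\eps\log(1+t)-C_0.$$
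Hence $\int_0^LI\le C\eps\log(2+L)+C_0$, and \eqref{cube} follows from \eqref{GN}.

\step{Third step: A gradient bound for the linearized equation.}
Let $\Gamma$ be the kernel of $\cL_b$ on $\Omega$, and $\phi^T_k(t,x):=\int_{Q_k}\Gamma(T,y;t,x)\,dy$. These functions are positive and their sum over $k$ is $1$. For $r>0$ define
$$H_r(t,x):=-\sum_k\big(\phi^{t+r}_k\log\phi^{t+r}_k\big)(t,x),\qquad\cI_r(t,x):=\sum_k\frac{|\na\phi^{t+r}_k|^2}{\phi^{t+r}_k}(t,x).$$
Both functions are $G$-invariant, because $G$ preserves $b$ and permutes the cells. We claim that $J(r):=\int_Xm\,\cI_r$ satisfies
\begin{equation}\label{J}
\int_0^LJ(r)\,dr\le C\log(2+L).
\end{equation}

Under the probability $\Gamma(t+L,y;t,x)\,dy$, the mean distance from $y$ to $x$ is at most $C(1+L)$. Jensen's inequality, used as above, gives $H_L\le C\log(2+L)$. For $\phi=\phi_k^T$, the function $-\phi\log\phi$ is bounded and non-negative, and
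$$(\p_t+b\cdot\na+\Delta)(-\phi\log\phi)=-|\na\phi|^2/\phi.$$
We apply Duhamel's formula with $T=t+L$, drop the terminal term, and sum over $k$:
$$H_L(t,x)\ge\int_0^L\!\!\int_\Omega\Gamma(t+\theta,y;t,x)\,\cI_{L-\theta}(t+\theta,y)\,dy\,d\theta .$$
Multiply by $m(t,x)$ and integrate over $X$. For fixed $\theta$, the integrand on the right is invariant under $(t,x,y)\mapsto(t+\tau,x+k,y+k)$, $(\tau,k)\in G$. We may therefore let $x$ range over $\Omega$, and $(t+\theta,y)$ over a fundamental domain of $G$. Since $\int_\Omega\Gamma(t+\theta,y;t,x)m(t,x)\,dx=m(t+\theta,y)$, we find $\int_XmH_L\ge\int_0^LJ(L-\theta)\,d\theta$. This proves \eqref{J}.

\step{Fourth step: Comparison of time averages with $m$.}
Let $\chi(t)$ be smooth and non-decreasing, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Let $B\subset\Omega$ be the image of a Euclidean ball, so large that $f:=\chi'w\mathbf 1_B$ satisfies $\iint|f-\chi'w|\le\ell^2$. Let $\tilde w,\tilde\rho$ vanish for $t\le0$ and solve
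$$\cL_{b+\beta}\tilde w=f,\qquad\cL_{b+\beta}\tilde\rho=|f|.$$
Comparing with $\chi w$ and $\chi\rho$, we get
\begin{equation}\label{tilde}
|\tilde w|\le\tilde\rho\le\rho,\qquad\|w(T)-\tilde w(T)\|_1\le\ell^2\quad\text{for }T\ge1.
\end{equation}
We claim that for every measurable $\Phi\ge0$ on $X$ and every $L>0$,
\begin{equation}\label{occ}
\int_0^L\!\!\int_\Omega\Phi\tilde\rho\le(C\eps L+C_0)\int_X\Phi m,
\end{equation}
with constants independent of $\Phi$.

It suffices to consider $L\ge1$. Let $\lambda=1/L$. Let $\hat\rho$, $\hat F$, $\hat f$ be the sums of the translates of $e^{-\lambda t}\tilde\rho$, $e^{-\lambda t}\beta\tilde\rho$, $e^{-\lambda t}|f|$ under $G/(\{0\}\times\Lambda)$. These functions belong to $L^1(X)$. Since $|\beta|\le Cm_*$ and $m_*$ is $G$-invariant, $\hat F=\hat\beta\hat\rho$ for some $\hat\beta$ with $|\hat\beta|\le Cm_*$. Thus
$$(\cL_{b+\hat\beta}+\lambda)\hat\rho=\hat f\quad\text{on }X,\qquad[\hat\beta]\le C.$$
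By Lemma \ref{lem:dist}, there is $m'$ such that $\cL_{b+\hat\beta}m'=0$ and $m/C\le m'\le Cm$.

Fix a unit ball $B_1$ of $X$, independent of $u$. Write $\hat f=a\,m'\mathbf 1_{B_1}+f_0$, with $a\in\R$ and $\int_Xf_0=0$. Since $\int_X\hat f\le\eps$, we have $0\le a\le C\eps$. By comparison, the first source contributes at most $am'/\lambda$ to $\hat\rho$. The function $f_0$ is supported in a ball independent of $\lambda$, and $|f_0|\le C_0m'$. By Lemma \ref{lem:pot} it contributes at most $C_0m'$. Hence $\hat\rho\le(C\eps L+C_0)m$. The left-hand side of \eqref{occ} is at most $e\int_X\Phi\hat\rho$, and the claim follows.

\step{Fifth step: Duality and conclusion.}
For $T\ge1$, let $\Sigma(T):=\sum_k|\int_{Q_k}\tilde w(T)|$. Let $\phi:=\sum_ka_k\phi^T_k$, where $a_k$ is the sign of $\int_{Q_k}\tilde w(T)$. Then $|\phi|\le1$, and $|\na\phi|^2\le\cI_{T-t}$ by the Cauchy--Schwarz inequality. From $\cL_b\tilde w=f-\dv(\beta\tilde w)$ and (L4),
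$$\Sigma(T)=\int_0^1\!\!\int_Bf\phi+\int_0^T\!\!\int_\Omega\tilde w\,\beta\cdot\na\phi .$$
As $w(t)$ has zero mass, $\int_0^1|\int_Bf\,dx|\,dt\le\ell^2$. Poincar\'e's inequality in $B$ and the bound $|\beta|\le C\rho$ now give
$$\Sigma(T)\le\ell^2+C_0\Big(\int_0^1\!\!\int_B\cI_{T-t}\Big)^{1/2}+C\int_0^T\!\!\int_\Omega\cI_{T-t}^{1/2}\rho\tilde\rho .$$
We average over $T\in[1,L]$. By \eqref{J}, the average of the middle term tends to zero as $L\to\infty$. In the last term we set $r=T-t$ and use the Cauchy--Schwarz inequality, together with $\tilde\rho\le\rho$:
$$\frac1L\int_1^L\Sigma(T)\,dT\le\ell^2+o(1)+\frac CL\,(Y_1Y_2)^{1/2},$$
where
$$Y_1=\int_0^L\!\!\int_0^L\!\!\int_\Omega\sqrt{\frac{1+r}{1+t}}\;\cI_r\,\tilde\rho\,dx\,dt\,dr,\qquad Y_2=\int_0^L\!\!\int_0^L\!\!\int_\Omega\sqrt{\frac{1+t}{1+r}}\;\rho^3\,dx\,dt\,dr .$$
Set
$$\Theta(t):=J(t)+\eps^{-3}\int_\Omega\rho^3(t),\qquad Z(L):=L^{-1/2}\int_0^L(1+t)^{1/2}\Theta(t)\,dt.$$
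Clearly $Y_2\le C\eps^3LZ(L)$. From \eqref{occ} with $\Phi=\cI_r$ and an integration by parts in $t$,
$$\int_0^L(1+t)^{-1/2}\int_\Omega\cI_r\,\tilde\rho\,dx\,dt\le(C\eps\sqrt L+C_0)J(r).$$
So $Y_1\le C\eps LZ(L)$ for large $L$. Using \eqref{cells} and \eqref{tilde}, we arrive at
$$\ell\le2\ell^2+C\eps^2\liminf_{L\to\infty}Z(L).$$
Finally, by Fubini's theorem, \eqref{cube} and \eqref{J},
$$\int_1^{T}Z(L)\frac{dL}L\le3\int_0^T\Theta\le C\log(2+T)+C_0 .$$
Hence $\liminf Z\le C$. Since $\eps\le2\ell$, this proves \eqref{gap}.
\end{proof}

\begin{cor}[Stability of periodic solutions]\label{cor:per}
Let $\rank\Lambda<N$. Let $v_p$ be a periodic stationary solution, and $u$ a bounded solution on $[0,\infty)\times\Omega$ with $u(0)-v_p\in L^1(\Omega)$. Then $\|u(t)-v_p\|_1\to|\int_\Omega(u(0)-v_p)|$.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop:key} with $G=\Z^{1+N}$, $\underline u=v_{p-K}$ and $\overline u=v_{p+K}$. By \eqref{vp}, $u$ lies between these solutions for large $K$.
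\end{proof}

\subsection{Solutions lying between two shocks}
We return to the setting of Theorem \ref{thm:stab}; recall that $U$ is continuous. The next lemma follows the dynamical approach of \cite{OR}, used also in \cite{D10,DK}.

\begin{lemma}\label{lem:trap}
Let $u$ be a solution on $[t_0,\infty)\times\Omega$ such that $U_K\le u\le U_{-K}$ for some $K>0$. Assume that $u(t_0)-U_0(t_0)$ is integrable, with integral $q$. If $d\ge1$, then $\|u(t)-U_0(t)\|_\infty\to0$. If $(\nu,c)$ is not exceptional, then $\|u(t)-U_0(t)\|_1\to|q|$.
\end{lemma}
\begin{proof}
For each $\sigma$, one of the functions $(u-U_\sigma)^\pm$ is at most $|u-U_0|$, and so is bounded in $L^1(\Omega)$. Testing with cut-offs shows that $\cM[u,U_\sigma]$ has finite mass on $(t_0,\infty)\times\Omega$.

Let $t_n\to\infty$ and $k_n\in\Z^N$ be such that $\sigma_n:=k_n\cdot\nu-ct_n$ is bounded. Along a subsequence, $\sigma_n\to\bar\sigma$, and $u(t_n+\cdot,k_n+\cdot)$ converges locally uniformly to an entire solution $z$. We have $U_{\bar\sigma+K}\le z\le U_{\bar\sigma-K}$, so $z$ is a planar shock. By \eqref{cov} and the finiteness of the mass, $\cM[z,U_{\sigma+\bar\sigma}]=0$ for all $\sigma$. Lemma \ref{lem:order} and \eqref{leaf} give $z=U_{\bar\sigma+a}$ for some $a$.

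Suppose that $d\ge1$. By Fatou's lemma, $z(0)-U_{\bar\sigma}(0)\in L^1(\Omega)$, so $a=0$ by Lemma \ref{lem:int}. This shows that $u-U_0\to0$ as $t\to\infty$, uniformly on each set $\{|\xi|\le R\}$. Outside this set, $|u-U_0|\le U_{-K}-U_K$ is small if $R$ is large. The first statement follows.

If moreover $(\nu,c)$ is not exceptional, let $G=\cG$ when $c\ne0$, and $G=\Z\times\Lambda_\nu$ when $c=0$. This is a lattice of $\{\xi=0\}$. Since $d\ge1$, there is a unit vector $\omega$ orthogonal to $\nu$ and to $\Lambda$. By Lemma \ref{lem:int}, Proposition \ref{prop:key} applies to $U_K<U_0<U_{-K}$, and gives the second statement.

Suppose finally that $d=0$. By Lemma \ref{lem:int} and dominated convergence,
$$\|u(t_n)-U_a(t_n)\|_1=\|u(t_n,k_n+\cdot)-U_{a+\sigma_n}(0)\|_1\to0.$$
By contraction, $\|u(t)-U_a(t)\|_1\to0$. Since $U_a$ and $U_0$ are ordered, conservation of mass gives $\|U_a(t)-U_0(t)\|_1=|q|$.
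\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
As in \cite{FS,D10}, we use the stability of the end states to reduce the problem to Lemma \ref{lem:trap}.

\step{First step: The part of $u$ outside the end states disappears.}
The function $(u(0)-v_-)^+$ is at most $|u(0)-U_0(0)|$, so it is integrable. The function $(u(0)-v_-)^-$ is not, since $v_--U_0(0)\notin L^1(\Omega)$. We can therefore choose a compactly supported $0\le\vartheta\le1$ such that
$$z_0:=v_-+(u(0)-v_-)^+-\vartheta\,(u(0)-v_-)^-$$
satisfies $\int_\Omega(z_0-v_-)=0$. The solution $z$ starting from $z_0$ is bounded by \eqref{vp}, and $z\ge u$. Corollary \ref{cor:per} gives $\|(u(t)-v_-)^+\|_1\le\|z(t)-v_-\|_1\to0$. In the same way, $\|(v_+-u(t))^+\|_1\to0$.

\step{Second step: Approximation and conclusion.}
Let $\eta>0$. Choose $t_0$ such that the sum of these two norms is less than $\eta$ at time $t_0$. As $K\to\infty$, the function $(u-U_{-K})^++(U_K-u)^+$ decreases to $(u-v_-)^++(v_+-u)^+$, and it is dominated by $|u-U_0|$. So its integral at time $t_0$ is less than $\eta$ for some $K$. Let $u^\eta$ be the solution equal to $\max(U_K,\min(u,U_{-K}))$ at time $t_0$. By (L3),
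$$\|u(t)-u^\eta(t)\|_1\le\eta,\qquad\|u(t)-u^\eta(t)\|_\infty\le C\eta\qquad\text{for }t\ge t_0+1.$$
Lemma \ref{lem:trap} applies to $u^\eta$. Letting $\eta\to0$, we see that both its conclusions hold for $u$. This proves (ii) and (iii).

If $d=0$, then $\nu$ is rational. By Lemma \ref{lem:int}, the map $\sigma\mapsto\int_\Omega(u(0)-U_\sigma(0))$ is continuous and strictly increasing. By monotone convergence it maps $\R$ onto $\R$, so it has a unique zero $\sigma$. The result just proved, with $U_\sigma$ in place of $U_0$, gives $\|u(t)-U_\sigma(t)\|_1\to0$. Uniform convergence follows from (L3). This proves (i). \qed

\appendix
\section{Invariant densities under integrable changes of the drift}

Let $G$ be a discrete subgroup of $\R^{1+N}$ containing an element with non-zero time component, and let $X=\R^{1+N}/G$. All functions and drifts in this Appendix are defined on $X$. Cover $X$ by unit balls $B_i$ with bounded overlap, and set
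$$[\beta]:=\sum_i\|\beta\|_{L^\infty(B_i)}.$$

Elements of $G$ move any point into the past. So the Harnack inequality loses its time lag: if $m\ge0$ and $\cL_bm=0$, then
\begin{equation}\label{harnack}
\sup_Bm\le C_R\inf_Bm\quad\text{on every ball $B$ of radius $R$},\qquad[m]\le C\|m\|_{L^1(X)}.
\end{equation}
Let $y\in L^1(X)$ be non-negative, with $(\cL_b+\lambda)y\le0$. Testing with slowly varying cut-offs shows that $y=0$ if $\lambda>0$, and that $\cL_by=0$ if $\lambda=0$. By Lemma \ref{lem:order}, the second fact implies
\begin{equation}\label{sign}
w\text{ bounded},\quad\cL_bw=0,\quad w^+\in L^1(X)\quad\Longrightarrow\quad w>0,\ w<0\text{ or }w\equiv0.
\end{equation}
By Kato's inequality, the first fact gives uniqueness and comparison in $L^1(X)$ for $\cL_b+\lambda$, $\lambda>0$.

If $f,F$ are bounded and compactly supported, the equation $(\cL_b+\lambda)z=f-\dv F$ has a solution $z=\cR_\lambda(f-\dv F)\in L^1(X)$. To build it, restrict $f,F$ to a fundamental domain in which their support is bounded, and solve on $\R^{1+N}$ with zero data in the past. The $L^1(\R^N)$ norm of the solution is $O(e^{-\lambda t})$, so its translates under $G$ can be summed. Note that $\lambda\int_Xz=\int_Xf$.

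\begin{lemma}\label{lem:pot}
Let $\|b\|_\infty\le M$, and let $m\in L^1(X)$ be a positive solution of $\cL_bm=0$. Let $f,F$ be supported in a ball of radius $R$, with $|f|+|F|\le m$ and $\int_Xf=0$. Then
$$|\cR_\lambda(f-\dv F)|\le C(G,M,R)\,m\qquad\text{for all }\lambda\in(0,1].$$
\end{lemma}
\begin{proof}
Let $z=\cR_\lambda(f-\dv F)$, so that $\int_Xz=0$. Let $B'$ be the concentric closed ball of radius $R+1$, and $a:=\max_{B'}|z|/m$. The functions $(\pm z-am)^+$ vanish on $B'$, and are subsolutions of $\cL_b+\lambda$ away from the support of $f,F$. They are integrable, so they vanish. Thus $|z|\le am$ on $X$. For the same reason, if $z>0$ on $B'$, then $z^-=0$ on $X$, which contradicts $\int_Xz=0$.

Suppose that $a_n\to\infty$ for a sequence of data $b_n,m_n,f_n,F_n,\lambda_n$. After a translation, $B'$ is fixed. We may normalize $m_n$ to be $1$ at its center and, changing signs if necessary, assume that $z_n=a_nm_n$ at some point of $B'$. By \eqref{harnack} and (L1), along a subsequence, $m_n\to m>0$ and $z_n/a_n\to z$ locally uniformly. We may also assume that $\lambda_n\to\lambda\ge0$ and that $b_n\to b$ weakly-$*$. In the limit,
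$$m-z\ge0,\qquad(\cL_b+\lambda)(m-z)=\lambda m\ge0,$$
and $m-z$ vanishes at a point. By (L2) and $G$-invariance, $z\equiv m$. Hence $z_n>0$ on $B'$ for large $n$, which we have excluded.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $\|b\|_\infty,\|b+\beta\|_\infty\le M$ and $[\beta]\le K$. Let $m\in L^1(X)$ be a positive solution of $\cL_bm=0$. Then $\cL_{b+\beta}m'=0$ has a solution such that $m/C\le m'\le Cm$, where $C=C(G,M,K)$.
\end{lemma}
\begin{proof}
Let $C_1=C(G,M,1)$ be given by Lemma \ref{lem:pot}, and assume first that $C_1[\beta]\le1/3$. Split $X$ into disjoint measurable sets $P_i\subset B_i$, and define
$$\mathcal T_\lambda z:=-\sum_i\cR_\lambda\dv(\mathbf 1_{P_i}\beta z).$$
By Lemma \ref{lem:pot}, $\|\mathcal T_\lambda z/m\|_\infty\le\frac13\|z/m\|_\infty$. Hence $m_\lambda:=\sum_{j\ge0}\mathcal T_\lambda^jm$ lies between $m/2$ and $3m/2$. The identity $m_\lambda-m=\mathcal T_\lambda m_\lambda$ gives
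$$\cL_{b+\beta}m_\lambda=\lambda(m-m_\lambda).$$
Any weak limit $m'$ as $\lambda\to0$ has the required properties. In the general case, we apply this result successively to the drifts $b+j\beta/n$, $0\le j\le n$, where $n\ge3C_1K$.
\end{proof}

\end{document}
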